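\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,geometry,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\def\D{\mathscr D}
\def\J{\mathcal J}
\def\R{\mathbb R}
\def\cy{\mathsf c}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[The rate function determines the process]{The Donsker--Varadhan functional determines a strong Feller process up to Doob transform and time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a reversible Markov process, the rate function of the empirical measure is the Dirichlet form, so it encodes the whole process. We prove a counterpart of this fact without reversibility. Consider two irreducible strong Feller processes, possibly killed, on a Polish space which cannot be disconnected by removing at most two points. They have the same Donsker--Varadhan functional if and only if they are Doob transforms of each other or are in duality. We assume no ellipticity, continuity of paths, finite dimension or Lyapunov condition. For a process conditioned to stay in a domain, the rate function of Guillin, Nectoux and Wu therefore determines the $Q$-process up to the direction of time. On an arbitrary Polish space, the functional carries exactly the same information as the cyclic sums of the Green function. We apply these results to kinetic Langevin processes, to equations driven by stable noise, and to the recovery of a domain from occupation statistics in a small ball.
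\end{abstract}
\maketitle

\noindent{\it AMS 2020 Subject classifications.} 60F10, 60J25, 60J45, 47B65.

\section{Introduction}

\subsection{Setting and purpose of this work}
Let $(X_t)$ be a Markov process, killed at its exit time $\sigma$ from an open set $\D$, and let $L_T=\frac1T\int_0^T\delta_{X_s}\,ds$ be its empirical measure. For a large class of strong Feller processes, Guillin, Nectoux and Wu \cite{GNW} proved that the laws $\mathbb P_x[L_T\in\cdot\,|\,T<\sigma]$ satisfy a large deviation principle (L.D.P.). The unique zero of the rate function $I_\D$ is the quasi-ergodic distribution (q.e.d.). This is the invariant law of the \emph{$Q$-process}, the process conditioned to survive forever.

When $X$ is reversible, the rate function is given by a Dirichlet form, and a symmetric process is determined by its Dirichlet form. The main models of \cite{GNW}, namely kinetic Langevin dynamics and equations driven by stable noise, are not reversible. For them $I_\D$ is given only by a variational formula, and the following question arises.

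\begin{center}\it
Does the rate function still determine the conditioned process?
\end{center}

One might expect a large loss of information, since $L_T$ forgets the order in which states are visited. In particular, it cannot distinguish a stationary process from its time reversal.

The purpose of this work is to prove that nothing else is lost, provided that $\D$ cannot be disconnected by removing at most two points. This condition does not involve the process. It holds for every connected open subset of a manifold or of a separable Banach space of dimension at least two. It cannot be omitted, as the conclusion fails on a figure eight. Results of this type were known for elliptic diffusions, starting with Donsker and Varadhan \cite{DV76}, and for finite chains \cite{Pem}; see Section \ref{sec.lit}.

There are three ideas in the proof. First, the rate function determines the q.e.d. of every Feynman--Kac perturbation of the process. When the perturbation concentrates at a point $x$, these distributions reveal the product $g(x,y)g(y,x)$, where $g$ is the Green function. Varying the potential then gives all the cyclic sums of $g$. Second, we apply a theorem of Loewy on principal minors to a random sample of points. This recovers $g$, unless $g$ has rank one across a measurable partition of $\D$. Third, by the strong Feller property, the two sides of such a partition can touch in at most two points.

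\subsection{Organization of this work}
Section \ref{sec.main} contains the assumptions and the results. The main one is Theorem \ref{thm2}. It rests on Theorem \ref{thm1}, which holds on every state space. These theorems are proved in Sections \ref{sec.p1} and \ref{sec.p2}, and their corollaries in Section \ref{sec.p3}. Section \ref{sec.ex} is devoted to examples.

\section{Main results}\label{sec.main}

\subsection{Framework: notations and assumptions}
Let $\D$ be a Polish space with more than one point. We write $b\mathcal B(\D)$, $\mathcal C_b(\D)$ and $\mathcal P(\D)$ for the bounded Borel functions, the bounded continuous functions and the probability measures on $\D$. The supremum norm is $\|\cdot\|$.

A \emph{process on $\D$} is a time homogeneous Markov process $(X_t,0\le t<\sigma)$ with right-continuous paths and lifetime $\sigma\in(0,+\infty]$, such that $X_0=x$ under $\mathbb P_x$. Its semigroup and resolvent are the Borel kernels
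$$P_tf(x)=\mathbb E_x[f(X_t)\mathbf 1_{t<\sigma}],\qquad G_\lambda=\int_0^\infty e^{-\lambda t}P_t\,dt\quad(\lambda>0).$$
Processes without killing are included. We use two assumptions.
\begin{enumerate}
\item[{\bf (A1)}] $P_t$ maps $b\mathcal B(\D)$ into $\mathcal C_b(\D)$ for every $t>0$.
\item[{\bf (A2)}] For every $x\in\D$ and every nonempty open $O\subset \D$, there is $t\ge0$ with $P_t(x,O)>0$.
\end{enumerate}
Under these assumptions all the measures $G_\lambda(x,\cdot)$ are equivalent to one probability measure $m$ (Lemma \ref{lem.res}). We fix Borel functions $g_\lambda:\D^2\to(0,\infty)$ such that $G_\lambda(x,dy)=g_\lambda(x,y)m(dy)$ for every $x$. The abbreviation a.e. refers to $m$ and its tensor powers.

The \emph{Donsker--Varadhan functional} \cite{DV75} of the process is
\begin{equation}\label{eq.J}
\J(\beta)=\sup\Big\{\int_\D\frac{f}{G_\lambda f}\,d\beta-\lambda\ ;\ \lambda>0,\ 0\le f\in b\mathcal B(\D),\ m(f)>0\Big\},
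\end{equation}
for $\beta\in\mathcal P(\D)$. This is the usual expression $\sup_u\int(-\mathfrak Lu/u)\,d\beta$, where $\mathfrak L$ is the generator of the killed process and $u=G_\lambda f$. Fix any initial law $\nu$ and set
$$\Lambda(V)=\limsup_{t\to\infty}\frac1t\log\mathbb E_\nu\Big[e^{\int_0^tV(X_s)ds}\mathbf 1_{t<\sigma}\Big],\qquad V\in b\mathcal B(\D).$$
We check in Lemma \ref{lem.var} that the classical duality
\begin{equation}\label{eq.dual}
\J(\beta)=\sup_{V\in b\mathcal B(\D)}\{\beta(V)-\Lambda(V)\}
\end{equation}
holds under {\bf (A1)} and {\bf (A2)} alone. Objects attached to a second process $X'$ carry a prime.

\medskip\noindent{\bf Running example.}
Let $\mathbf b$ be a locally Lipschitz vector field on a domain $\D\subset\R^d$. The solution of $dX_t=\mathbf b(X_t)dt+dB_t$, killed when it leaves $\D$ or explodes, satisfies {\bf (A1)} and {\bf (A2)}.

\subsection{Main results}

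\subsubsection{The information contained in the functional}
For a kernel $k$ and $n\ge2$, define the \emph{cyclic sums}
$$\cy_n[k](x_1,\dots,x_n)=\sum_{\tau}\prod_{i=1}^nk(x_i,x_{\tau(i)}),$$
where $\tau$ runs over the $(n-1)!$ permutations of $\{1,\dots,n\}$ with a single cycle. These are symmetric functions. The $\sigma$-finite measures
$$\mathsf L_{n,\lambda}=\cy_n[g_\lambda]\,m^{\otimes n}$$
do not depend on the choice of $m$. In the theory of Markov loops they appear as the moments of the occupation field \cite{LJ,FR}. We will not need this interpretation.

\begin{thm}\label{thm1}
Let $X$ and $X'$ be processes on $\D$ satisfying {\rm\bf (A1)} and {\rm\bf (A2)}. Then $\J=\J'$ if and only if $\mathsf L_{n,\lambda}=\mathsf L'_{n,\lambda}$ for all $n\ge2$ and $\lambda>0$.
\end{thm}

\begin{rem}\label{rem.rot}
A strong Feller resolvent would not be enough. For the uniform rotation of a circle, $\J$ vanishes at the uniform law and is infinite elsewhere, whatever the speed. But $\mathsf L_{2,\lambda}$ depends on the speed. This example reappears in the proof as the only degenerate case.
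\end{rem}

\subsubsection{Related literature}\label{sec.lit}
For elliptic diffusions, Donsker and Varadhan \cite{DV76} showed that the principal eigenvalues for all potentials and all subdomains determine the generator up to a ground state transform and time reversal; see the account in \cite{Pem}. According to \cite{Pem}, a companion paper of Pemmasani shows that for diffusions on closed manifolds of dimension at least two, the central limit covariance is already sufficient.

For finite chains, Kim and Landim \cite{KL} recover a reversible generator from its functional. Pemmasani \cite{Pem} proves that in general the functional is equivalent to the list of principal minors of the generator. This is the finite analogue of Theorem \ref{thm1}, and it is closely related to a theorem of Delmas, Dronnier and Zitt \cite{DDZ} on Perron roots. Pemmasani then applies the results of Loewy \cite{Loe} and of Chatterjee, Ghosh, Gurjar and Raj \cite{CGGR} on matrices with equal principal minors. We also rely on Loewy's theorem. Kernels on arbitrary sets with equal principal minors are studied by Mantelos \cite{Man} under additional nondegeneracy assumptions.

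In our setting there is no differential operator to work with, and in general no determinant or trace. The Green function is only measurable and has no meaningful diagonal. To our knowledge, the results are new for hypoelliptic diffusions, for jump processes on continuous spaces, and in infinite dimension.

\subsubsection{Rigidity}
We introduce a condition on the state space:
\begin{enumerate}
\item[{\bf (T)}] $\D\setminus F$ is connected for every set $F$ with at most two points.
\end{enumerate}
Its role is to exclude the following obstruction.

\begin{defn}
A \emph{bottleneck} of $X$ is a Borel partition $\D=A\sqcup B$ with two properties. Neither $m|_A$ nor $m|_B$ is a multiple, possibly zero, of a Dirac mass. On each of $A\times B$ and $B\times A$, the function $g_1$ is a.e. of the form $u(x)v(y)$.
\end{defn}

We can now state our main theorem.

\begin{thm}\label{thm2}
Let $X$ and $X'$ be processes on $\D$ satisfying {\rm\bf (A1)} and {\rm\bf (A2)}.
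\begin{enumerate}
\item[{\rm\bf A.}] Assume {\rm\bf (T)}. Then $\J=\J'$ if and only if at least one of the following holds.
\begin{enumerate}
\item[{\rm\bf (h)}] There is a continuous $h:\D\to(0,\infty)$ such that
$$P'_t(x,dy)=\frac{h(y)}{h(x)}P_t(x,dy)\qquad\text{for all } t\ge0,\ x\in\D.$$
\item[{\rm\bf (d)}] There is a $\sigma$-finite measure $\mathfrak m$, equivalent to $m$, such that
$$\mathfrak m(dx)P'_t(x,dy)=\mathfrak m(dy)P_t(y,dx)\qquad\text{for all } t\ge0.$$
\end{enumerate}
\item[{\rm\bf B.}] On any $\D$, each of {\rm\bf (h)} and {\rm\bf (d)} implies $\J=\J'$. Conversely, if $\J=\J'$ and $X$ has no bottleneck, then {\rm\bf (h)} or {\rm\bf (d)} holds.
\end{enumerate}
\end{thm}

\subsubsection{The conditioned process}
We say that $X$ is \emph{of class {\rm (C)}} if it is obtained by killing, outside $\D$, a process satisfying conditions (C1)--(C5) of \cite{GNW}. These are Feller, Lyapunov and irreducibility conditions. We use the following consequences \cite[Theorems 1 and 2, and Step 2 of Section 3]{GNW}.

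Assumptions {\bf (A1)} and {\bf (A2)} hold. For $\nu=\delta_x$, the laws $\mathbb P_\nu[L_T\in\cdot\,|\,T<\sigma]$ satisfy the L.D.P. in the $\tau$-topology, with good rate function
$$I_\D(\beta)=\sup_{V\in b\mathcal B(\D)}\{\beta(V)-\Lambda(V)+\Lambda(0)\}.$$
Thus $I_\D=\J+\Lambda(0)$ by \eqref{eq.dual}. There are $\mu\in\mathcal P(\D)$ and a continuous $\varphi>0$ such that $\mu P_t=e^{\Lambda(0)t}\mu$, $P_t\varphi=e^{\Lambda(0)t}\varphi$ and $\mu(\varphi)=1$. The q.e.d. is $\pi=\varphi\mu$. The $Q$-process has the Markov semigroup
$$Q_tf=e^{-\Lambda(0)t}\varphi^{-1}P_t(\varphi f),$$
and $Q_tf\to\pi(f)$ pointwise as $t\to\infty$, for $f\in b\mathcal B(\D)$.

\begin{cor}\label{cor1}
Let $X$ and $X'$ be of class {\rm (C)} on $\D$. Assume {\rm\bf (T)}, or only that $X$ has no bottleneck. Then $I_\D=I'_\D$ if and only if $\pi=\pi'$ and either $Q'_t=Q_t$ for all $t$, or $Q'_t$ is the adjoint of $Q_t$ in $L^2(\pi)$ for all $t$.
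\end{cor}

So $I_\D$ determines every feature of the $Q$-process which is invariant under time reversal. Examples are the spectrum of $Q_t$ in $L^2(\pi)$, the decay of $\|Q_t-\pi\|_{L^2(\pi)}$, and the entropy production, that is, the relative entropy of the stationary path law with respect to its reversal. The corollary is independent of the entropy formula for $I_\D$ conjectured in \cite{GNW}, which we do not study here.

\begin{rem}
Small deviations suffice. Suppose that $I_\D\wedge\varepsilon=I'_\D\wedge\varepsilon$ for some $\varepsilon>0$. By Varadhan's lemma, $\Lambda(V)-\Lambda(0)=\sup_\beta\{\beta(V)-I_\D(\beta)\}$. If $\|V\|<\varepsilon/2$, only measures with $I_\D<\varepsilon$ matter in this supremum. Since $s\mapsto\Lambda(sV)$ is analytic \cite[Step 2 of Section 4]{GNW}, we get $\Lambda-\Lambda(0)=\Lambda'-\Lambda'(0)$, and hence $I_\D=I'_\D$.
\end{rem}

\subsubsection{The reversible case}
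No assumption on $\D$ is needed when one of the processes is reversible.

\begin{cor}\label{cor2}
Let $X$ and $X'$ satisfy {\rm\bf (A1)} and {\rm\bf (A2)}. Assume that $(P'_t)$ is symmetric with respect to a $\sigma$-finite measure equivalent to $m'$. Then $\J=\J'$ if and only if {\rm\bf (h)} holds. If both processes are of class {\rm (C)}, then $I_\D=I'_\D$ if and only if $Q_t=Q'_t$ for all $t$.
\end{cor}

In particular, a nonreversible $Q$-process never has the rate function of a reversible one.

\medskip\noindent{\bf Running example.}
Let $\D=\R^d$ with $d\ge2$. Consider two ergodic diffusions with drifts $\mathbf b$ and $\mathbf b'$, and let $\rho$ be the invariant density of the first one. The two alternatives are then $\mathbf b'=\mathbf b$ and $\mathbf b'=\nabla\log\rho-\mathbf b$.

\section{Proof of Theorem \ref{thm1}}\label{sec.p1}

\subsection{The resolvent and its Perron roots}
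We begin with some standard facts, which we prove for completeness. Assumptions {\bf (A1)} and {\bf (A2)} are in force.

\begin{lem}\label{lem.res}
\begin{enumerate}
\item[\rm (i)] The measures $G_\lambda(x,\cdot)$ are all equivalent to a probability measure $m$ with full support, and $P_t(x,\cdot)\ll m$ for $t>0$.
\item[\rm (ii)] The map $x\mapsto G_\lambda(x,\cdot)$ is continuous in total variation.
\item[\rm (iii)] For $f\in b\mathcal B(\D)$, the map $t\mapsto P_tf$ is right-continuous in $m$-measure.
\item[\rm (iv)] $G_\lambda$ is injective on $L^\infty(m)$ and on finite signed measures. In particular, the measures $G_\lambda(x,\cdot)$, $x\in\D$, are linearly independent.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The null sets of $G_\lambda(x,\cdot)$ do not depend on $\lambda$. By {\bf (A2)} and right-continuity, this measure charges every nonempty open set. Suppose that $P_t(x,A)>0$ for some $x$ and some $t>0$. Then $\{P_t\mathbf 1_A>0\}$ is open and nonempty, so $G_1\mathbf 1_A\ge e^{-t}G_1P_t\mathbf 1_A>0$ everywhere. This proves (i), with $m$ proportional to $G_1(x_0,\cdot)$ for any $x_0$.

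(ii) It suffices to prove the same property for $P_{2s}$, $s>0$. Let $x_n\to x$ and $\|f_n\|\le1$. After extraction, $f_n\to f$ weakly-$*$ in $L^\infty(m)$. By (i), $u_j=\sup_{n\ge j}|P_s(f_n-f)|$ decreases pointwise to $0$. Hence $\limsup_n|P_{2s}(f_n-f)(x_n)|\le P_su_j(x)$, which tends to $0$ as $j\to\infty$. It follows that $P_{2s}f_n(x_n)-P_{2s}f_n(x)\to0$.

(iii) With the above choice of $m$ we have $mP_t\le e^tm$. Also $P_tf\to f$ pointwise as $t\downarrow0$ for $f\in\mathcal C_b(\D)$. So $(P_t)$ is strongly continuous on $L^1(m)$. Convergence in measure is unchanged if $m$ is replaced by an equivalent probability measure.

(iv) If $G_\lambda f=0$ a.e., the resolvent equation gives $G_\alpha f=0$ for all $\alpha$, while $\alpha G_\alpha f\to f$ in $L^1(m)$ as $\alpha\to\infty$. Likewise, $\eta G_\lambda=0$ gives $\eta(f)=\lim_\alpha\alpha\,\eta G_\alpha f=0$ for all $f\in\mathcal C_b(\D)$.
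\end{proof}

\begin{lem}\label{lem.KR}
Let $m$ be a finite measure on a Polish space $E$. Let $k:E^2\to(0,\infty)$ be Borel, with $x\mapsto k(x,\cdot)$ bounded and continuous into $L^1(m)$, and let $K$ be the integral operator with kernel $k$. For a bounded $V\ge0$ with compact support, let $r(V)$ be the spectral radius of $KV:f\mapsto K(Vf)$ on $\mathcal C_b(E)$.

If $m(V)>0$, then $r(V)$ is positive and is an algebraically simple eigenvalue. It has an everywhere positive eigenfunction and a finite positive left eigenmeasure. The rest of the spectrum lies in a smaller disc.
\end{lem}

\begin{proof}
Let $F$ be the support of $Vm$, and let $R:\mathcal C_b(E)\to\mathcal C(F)$ be the restriction map. Then $KV=SR$, where $Sf=K(Vf)$ for $f\in\mathcal C(F)$. The operators $SR$ and $RS$ have the same nonzero spectrum, with the same multiplicities. The operator $RS$ is compact by Ascoli's theorem, and it sends nonzero nonnegative functions to everywhere positive functions. The Krein--Rutman theorem \cite[Theorem 19.3]{Dei} gives the result.
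\end{proof}

We call $r(V)$ the \emph{Perron root}. It vanishes when $m(V)=0$. By the perturbation theory of simple eigenvalues \cite{Kato}, it is continuous under norm perturbations within this class of operators, and analytic wherever it is positive.

Let $\mathcal V$ be the set of nonnegative $V\in b\mathcal B(\D)$ with compact support. For $V\in\mathcal V$, let $r_\lambda(V)$ be the Perron root of $G_\lambda V$.

\begin{lem}\label{lem.var}
For $V\in\mathcal V$ and $\lambda>0$,
\begin{equation}\label{eq.equiv}
r_\lambda(V)\le1\iff\Lambda(V)\le\lambda\iff\sup_{\beta\in\mathcal P(\D)}\{\beta(V)-\J(\beta)\}\le\lambda .
\end{equation}
Moreover \eqref{eq.dual} holds, and
\begin{equation}\label{eq.J2}
\J(\beta)=\sup\{\beta(V)-\lambda\ ;\ V\in\mathcal V,\ \lambda>0,\ r_\lambda(V)\le1\}.
\end{equation}
Consequently, $\J=\J'$ if and only if $r_\lambda=r'_\lambda$ on $\mathcal V$ for every $\lambda>0$.
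\end{lem}

\begin{proof}
{\bf Step 1 (the first equivalence).} Let $Z(t)=\mathbb E_\nu[e^{\int_0^tV(X_s)ds}\mathbf 1_{t<\sigma}]$. Expanding the exponential gives
$$\int_0^\infty e^{-\lambda t}Z(t)\,dt=\sum_{n\ge0}\nu\big((G_\lambda V)^nG_\lambda1\big).$$
The series converges if $r_\lambda(V)<1$. It diverges if $r_\lambda(V)\ge1$, because $G_\lambda 1$ dominates a positive multiple of the Perron eigenfunction on the support of $V$. Also $Z(t)\le e^{\|V\|}Z(s)$ for $t-1\le s\le t$. Therefore
$$\Lambda(V)<\lambda\ \Longrightarrow\ r_\lambda(V)<1\ \Longrightarrow\ \Lambda(V)\le\lambda.$$
Since some $V$ has $r_\lambda(V)\ge1$, and since $\Lambda(V)\le\Lambda(W)+\|V-W\|$, the function $\Lambda$ is finite and Lipschitz. Apply the first implication to $\lambda+\varepsilon$ and the second to $(1-\varepsilon)V$. Letting $\varepsilon\downarrow0$ proves the first equivalence.

\step{Step 2 (the variational formulas).} Denote by $\J_1$ the right-hand side of \eqref{eq.J2}. If $r_\lambda(V)<1$, then $u=\sum_n(G_\lambda V)^nG_\lambda1$ is bounded and $u=G_\lambda f$ with $f=1+Vu$. As $f/u\ge V$, we get $\J(\beta)\ge\beta(V)-\lambda$. Scaling $V$ extends this to $r_\lambda(V)=1$, so $\J\ge\J_1$.

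Conversely, let $u=G_\lambda f$ be as in \eqref{eq.J}, let $E$ be compact, and set $V=\mathbf 1_Ef/u\in\mathcal V$. Then $G_\lambda(Vu)\le u$, so $r_\lambda(V)\le1$. The inner regularity of $\beta$ gives $\J\le\J_1$.

By Step 1, $\J_1$ is at most the right-hand side of \eqref{eq.dual}. For the reverse inequality, take $V\in b\mathcal B(\D)$ and add a constant so that $V\ge0$ and $\lambda:=\Lambda(V)>0$. Then $r_\lambda(\mathbf 1_EV)\le1$ for every compact $E$. Hence $\beta(V)-\Lambda(V)\le\J_1(\beta)$.

\step{Step 3 (the second equivalence).} One implication follows from \eqref{eq.J2}. Suppose now that $r_\lambda(V)>1$, and put $V_0=V/r_\lambda(V)$. Let $\phi$ and $\ell$ be the right and left Perron vectors of $G_\lambda V_0$, with $\ell(\phi)=1$. Let $\beta$ be the probability measure proportional to $\phi\cdot\ell G_\lambda$. It is equivalent to $m$.

Take $W\in\mathcal V$ and $\alpha>0$ with $r_\alpha(W)\le1$. The function $\Lambda$ is convex by H\"older's inequality. So, by Step 1,
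$$r_{\lambda+\varepsilon(\alpha-\lambda)}\big(V_0+\varepsilon(W-V_0)\big)\le1,\qquad 0\le\varepsilon\le1,$$
with equality at $\varepsilon=0$. We differentiate at $0$, using $\partial_\lambda G_\lambda=-G_\lambda^2$ and $G_\lambda(V_0\phi)=\phi$. This gives $\ell G_\lambda[(W-V_0-\alpha+\lambda)\phi]\le0$, that is, $\beta(W)-\alpha\le\beta(V_0)-\lambda$. By \eqref{eq.J2}, $\J(\beta)\le\beta(V_0)-\lambda<\beta(V)-\lambda$, as required.

The last assertion follows from \eqref{eq.equiv}, \eqref{eq.J2} and the homogeneity of $r_\lambda$.
\end{proof}

\subsection{Kernels with the same Perron roots}
For a positive kernel $k$, set
$$a(x,y)=\frac12\log\frac{k(x,y)}{k(y,x)},\qquad H(x,y,z)=a(x,y)+a(y,z)+a(z,x).$$
The function $H$ is alternating. Writing $\cy_n=\cy_n[k]$, we have $\cy_2(x,y)=k(x,y)k(y,x)$ and
\begin{equation}\label{eq.c3}
\cy_3(x,y,z)=2\sqrt{\cy_2(x,y)\,\cy_2(y,z)\,\cy_2(z,x)}\ \cosh H(x,y,z).
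\end{equation}
We call $k$ \emph{circular} if $\cy_2=w\otimes w$ a.e. for some $w>0$, and $|H|$ is a.e. constant. The Green function of the rotation in Remark \ref{rem.rot} is circular.

Let $E$ be a compact metric space, and let $m$ be a finite measure on $E$ with full support. A Borel kernel $k:E^2\to(0,\infty)$ is \emph{regular} if both $x\mapsto k(x,\cdot)$ and $y\mapsto k(\cdot,y)$ are continuous from $E$ to $L^1(m)$. The next result is the core of the proof.

\begin{prop}\label{pr.ker}
Let $k$ and $k'$ be regular kernels such that $r(U)=r'(U)$ for all bounded Borel $U\ge0$. Then $k$ is circular, or $\cy_n[k]=\cy_n[k']$ a.e. for all $n\ge2$.
\end{prop}

\begin{proof}
Throughout the proof, $U$ is bounded and nonnegative. If $m(U)>0$, let $\phi_U$ be the Perron eigenfunction of $KU$, and let $\psi_U$ be the one for the transposed kernel. Pairing the two eigenvalue equations shows that the two Perron roots are equal. The left eigenmeasure of $KU$ is $\psi_UUm$. First order perturbation theory gives, for bounded $f\ge0$,
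\begin{equation}\label{eq.der}
\frac{d}{d\varepsilon}r(U+\varepsilon f)\Big|_{\varepsilon=0+}=r(U)\,\frac{m(\phi_U\psi_Uf)}{m(\phi_U\psi_UU)}.
\end{equation}
Since $r=r'$, the products $\phi_U\psi_U$ and $\phi'_U\psi'_U$ are proportional.

Let $k_U:E^2\to(0,\infty]$ be the kernel of $\sum_{n\ge0}(KU)^nK$, defined by iterated integrals. Put $C_U(x,y)=k_U(x,y)k_U(y,x)$. By Tonelli's theorem, $k_{U+W}=(k_U)_W$ for $W\ge0$, and
\begin{equation}\label{eq.series}
C_U(x,y)=\sum_{n\ge0}\frac1{n!}\int_{E^n}\cy_{n+2}(x,y,z_1,\dots,z_n)\prod_{i=1}^nU(z_i)\,m(dz_i).
\end{equation}
If $r(U)<1$, then $\sup_z\|k_U(z,\cdot)\|_{L^1}<\infty$. The identity
$$k_U(x,\cdot)=k(x,\cdot)+\int_E k(x,z)U(z)k_U(z,\cdot)\,m(dz)$$
then shows that $x\mapsto k_U(x,\cdot)$ is continuous into $L^1(m)$. The same holds for $y\mapsto k_U(\cdot,y)$.

\step{Step 1 (concentrating the potential).} We prove that if $r(U)<1$, then
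\begin{equation}\label{eq.c}
C'_U=c(U)\,C_U\quad\text{a.e., for a constant }c(U)\in(0,\infty).
\end{equation}
Fix $x\in E$, and let $B_n$ be the ball of radius $1/n$ around $x$. The map $s\mapsto r(U+s\mathbf 1_{B_n})$ is continuous and is at least $s\,r(\mathbf 1_{B_n})$. So it takes the value $1$ at some $s_n>0$. Let $\phi_n,\psi_n$ be the eigenfunctions for $U+s_n\mathbf 1_{B_n}$. Inverting $1-KU$ in the eigenvalue equation gives
$$\phi_n=\int_{B_n}k_U(\cdot,z)\,s_n\phi_n(z)\,m(dz).$$
Normalize $\phi_n$ so that $s_n\mathbf 1_{B_n}\phi_nm$ is a probability measure. Then $\phi_n\to k_U(\cdot,x)$ in $L^1(m)$. With the analogous normalizations, $\psi_n\to k_U(x,\cdot)$, $\phi'_n\to k'_U(\cdot,x)$ and $\psi'_n\to k'_U(x,\cdot)$.

Along a subsequence, these four convergences hold a.e., and the limits are a.e. positive and finite. Each ratio $\phi'_n\psi'_n/(\phi_n\psi_n)$ is a constant function. Hence $C'_U(x,\cdot)/C_U(x,\cdot)$ is a.e. constant, for every $x$. Since $C'_U/C_U$ is symmetric, \eqref{eq.c} follows.

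\step{Step 2 (a symmetry in three variables).} Let $r(U)<1$ and let $f\ge0$ be bounded. For a.e. $(x,y)$, the function $C_{U+\varepsilon f}(x,y)$ is a power series in $\varepsilon\ge0$ with positive radius of convergence. Its linear coefficient is $\int T_U(x,y,z)f(z)m(dz)$, where $T_U=\cy_3[k_U]$.

Apply \eqref{eq.c} to $U+\varepsilon\mathbf 1_A$, for small rational $\varepsilon$ and for $A$ in a countable algebra $\mathcal A$ generating the Borel sets. Take the logarithmic derivative at $\varepsilon=0$. We find that, outside a null set of pairs $(x,y)$, the element
$$d_U=\frac{T'_U(x,y,\cdot)}{C'_U(x,y)}-\frac{T_U(x,y,\cdot)}{C_U(x,y)}$$
of $L^1(m)$ does not depend on $(x,y)$. In other words,
\begin{equation}\label{eq.T}
T'_U(x,y,z)-c(U)\,T_U(x,y,z)=c(U)\,C_U(x,y)\,d_U(z)\quad\text{a.e.}
\end{equation}
The left-hand side is symmetric in $(x,y,z)$. Thus $C_U(x,y)d_U(z)=C_U(z,y)d_U(x)$ a.e. If $d_U\neq0$, fix a typical $z$ with $d_U(z)\ne0$ and use the symmetry of $C_U$. We obtain:
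\begin{equation}\label{eq.alt}
\text{either $d_U=0$, or $C_U$ is a.e. a constant multiple of $d_U\otimes d_U$.}
\end{equation}

\step{Step 3 (the nonlinear case).} Let $\mathcal U$ be the open convex cone of functions in $L^\infty(m)$ with positive essential infimum. The function $r$ is analytic on $\mathcal U$. In this step we assume that the open cone $\mathcal O=\{U\in\mathcal U;\ D^2r(U)\ne0\}$ is not empty, and we prove that the cyclic sums agree.

Take $U\in\mathcal O$ with $r(U)=1$. Write $\phi=\phi_U$, $\psi=\psi_U$ and $\rho=\phi\psi$, normalized by $m(\rho U)=1$. With the same normalization, $\rho'=\rho$. The spectral projection of $KU$ at $1$ is $\Pi f=\phi\,m(\psi Uf)$, and $\Pi K$ has kernel $\phi\otimes\psi$. For $0\le s<1$ we can therefore write
$$k_{sU}(x,y)=\phi(x)\psi(y)\Big(\frac1{1-s}+\eta_s(x,y)\Big).$$
As $s\uparrow1$, the operator $(1-sKU)^{-1}(1-\Pi)K$ converges in norm from $L^\infty(m)$ to $\mathcal C(E)$. Its limit is $SK$, where $S=\sum_{n\ge0}(KU)^n(1-\Pi)$. Hence $\eta_s\to\eta$ in $L^1(m\otimes m)$, where $\phi(x)\psi(y)\eta(x,y)$ is the kernel of $SK$. We have
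\begin{equation}\label{eq.pole}
\frac{(1-s)^2C_{sU}(x,y)}{\rho(x)\rho(y)}=\big(1+(1-s)\eta_s(x,y)\big)\big(1+(1-s)\eta_s(y,x)\big),
\end{equation}
and similarly for $k'$. In particular, $c(sU)\to1$ as $s\uparrow 1$.

We claim that $C_{sU}$ is not a product $w\otimes w$ when $s$ is close to $1$. Suppose that it is one along a sequence $s\uparrow1$. Take logarithms in \eqref{eq.pole}, divide by $1-s$, and pass to an a.e. limit. The function $\Phi(x,y)=\eta(x,y)+\eta(y,x)$ then satisfies
\begin{equation}\label{eq.add}
\Phi(x,y)+\Phi(\bar x,\bar y)=\Phi(x,\bar y)+\Phi(\bar x,y)\quad\text{a.e.}
\end{equation}
Let $f\in L^\infty(m)$ with $m(\rho f)=0$. The second order perturbation formula and \eqref{eq.add} give
$$D^2r(U)[f,f]=2\,m\big(\psi f\,SK(f\phi)\big)=\iint(\rho f)(x)\,\Phi(x,y)\,(\rho f)(y)\,m(dx)m(dy)=0.$$
By homogeneity we also have $D^2r(U)[U,\cdot\,]=0$. So $D^2r(U)=0$, a contradiction. This proves the claim.

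By \eqref{eq.alt}, $d_{sU}=0$ for $s$ close to $1$. For a.e. $(x,y)$, the ratio $C'_{sU}(x,y)/C_{sU}(x,y)$ is analytic in $s\in[0,1)$, and its logarithmic derivative at each rational $s$ is $m(d_{sU}U)$. The ratio is therefore constant in $s$, and the constant is $\lim_{s\uparrow1}c(sU)=1$. Comparing coefficients in \eqref{eq.series}, we obtain for all $U\in\mathcal O$ and $n\ge0$
$$\int\cy_{n+2}[k](x,y,\cdot)\,U^{\otimes n}\,dm^{\otimes n}=\int\cy_{n+2}[k'](x,y,\cdot)\,U^{\otimes n}\,dm^{\otimes n}<\infty$$
for a.e. $(x,y)$. Apply this to $U+\sum_{i=1}^n\varepsilon_i\mathbf 1_{A_i}$, with $A_i\in\mathcal A$ and small rational $\varepsilon_i\ge0$. The coefficients of $\varepsilon_1\cdots\varepsilon_n$ show that, for a.e. $(x,y)$, the two cyclic sums have the same integral over every $A_1\times\dots\times A_n$. So they agree a.e.

\step{Step 4 (the linear case).} Suppose that $D^2r=0$ on $\mathcal U$. By homogeneity and \eqref{eq.der}, $r(U)=m(wU)$ on $\mathcal U$ for a continuous $w>0$. By continuity this holds for all bounded $U\ge0$. The regular kernel $k''(x,y)=\sqrt{w(x)w(y)}$ has the same Perron roots.

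Apply Steps 1 and 2 to the pair $(k,k'')$ with $U=0$. By \eqref{eq.c}, $\cy_2[k]$ is a multiple of $w\otimes w$. By \eqref{eq.alt}, $d_0$ is a multiple of $w$. Since $\cy_3[k'']=2w^{\otimes3}$, \eqref{eq.T} shows that $\cy_3[k]$ is a multiple of $w^{\otimes3}$. By \eqref{eq.c3}, $|H|$ is a.e. constant. Thus $k$ is circular.
\end{proof}

\subsection{End of the proof}
It remains to exclude the degenerate case.

\begin{lem}\label{lem.circ}
Under {\rm\bf (A1)} and {\rm\bf (A2)}, the kernel $g_\lambda$ is not circular on $(\D,m)$.
\end{lem}

\begin{proof}
Suppose that it is, with $|H|=\theta$ a.e. Fix a typical $o\in\D$ and set $b(x,y)=H(o,x,y)$. Then $|b|=\theta$ a.e., and $H(x,y,z)=b(x,y)+b(y,z)+b(z,x)$. With $h_1=\sqrt w\,e^{-a(o,\cdot)}$ and $h_2=\sqrt w\,e^{a(o,\cdot)}$,
$$g_\lambda(x,y)=h_1(x)h_2(y)e^{b(x,y)}\quad\text{a.e.}$$
Since $G_\lambda1\le1/\lambda$, we have $h_1\in L^\infty(m)$ and $h_2\in L^1(m)$. If $\theta=0$, the measures $G_\lambda(x,\cdot)$ are proportional for a.e. $x$. This contradicts Lemma \ref{lem.res}(iv), so $\theta>0$.

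Write $x\prec y$ if $b(x,y)=\theta$. For a.e. pair, exactly one of $x\prec y$ and $y\prec x$ holds. Almost no triple forms a cycle, since a cycle would give $|H|=3\theta$. Let $\kappa=m(h_1h_2)$, $p=\kappa^{-1}h_1h_2\,m$ and $F(x)=p\{y;\ y\prec x\}$. Independent points with law $p$ are a.s. totally ordered by $\prec$. By exchangeability, $p(F^n)=1/(n+1)$ for all $n$, so $F$ is uniform on $[0,1]$ under $p$. By transitivity, $x\prec y$ implies $F(x)\le F(y)$ a.e. Therefore
$$b(x,y)=\theta\,\mathrm{sgn}\big(F(y)-F(x)\big)\quad\text{a.e.}$$

Let $z_n=-2\theta+2\pi in$ and $u_n=h_1e^{z_nF}$. Since $e^{z_n}=e^{-2\theta}$, we have a.e.
$$G_\lambda u_n=\kappa h_1\Big(e^{-\theta}\int_0^Fe^{z_ns}ds+e^{\theta}\int_F^1e^{z_ns}ds\Big)=\frac{u_n}{\gamma_n},\qquad\gamma_n=-\frac{z_n}{2\kappa\sinh\theta}.$$
After a modification of $u_n$ on a null set, $\gamma_nG_\lambda u_n=u_n$ everywhere. The function $y(t)=e^{-\lambda t}P_tu_n(x)$ then solves $y(t)=\gamma_n\int_t^\infty y(s)ds$. Hence $P_1u_n=e^{\lambda-\gamma_n}u_n$. So $|P_1u_n|$ is a.e. positive and does not depend on $n$.

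On the other hand, $P_1(x,\cdot)\ll m$, so the image of $P_1(x,\cdot)$ under $F$ is absolutely continuous. By the Riemann--Lebesgue lemma, $P_1u_n(x)\to0$ for every $x$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Assume that $\J=\J'$ and fix $\lambda>0$. By Lemma \ref{lem.var}, $r_\lambda=r'_\lambda$ on $\mathcal V$. For compact $E$, we have $r_\lambda(\mathbf 1_E)>0$ exactly when $m(E)>0$. So $m$ and $m'$ are equivalent, and we take $m'=m$.

The maps $y\mapsto g_\lambda(\cdot,y)$ and $y\mapsto g'_\lambda(\cdot,y)$ are defined a.e. and are measurable, with values in the separable space $L^1(m)$. By Lusin's theorem, they are continuous on each set of an increasing sequence of compact sets $E_j$ with $m(E_j)\to1$. We replace $E_j$ by the support of $m|_{E_j}$. By Lemma \ref{lem.res}(ii), the restrictions of $g_\lambda$ and $g'_\lambda$ to $E_j$ are regular. They have the same Perron roots.

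If $g_\lambda$ were circular on infinitely many $E_j$, it would be circular on $\D$, because $w$ and $\theta$ are uniquely determined. Lemma \ref{lem.circ} excludes this. So Proposition \ref{pr.ker} gives $\cy_n[g_\lambda]=\cy_n[g'_\lambda]$ a.e. on $E_j^n$ for all large $j$, and hence a.e. on $\D^n$.

Conversely, assume that $\mathsf L_{n,\lambda}=\mathsf L'_{n,\lambda}$ for all $n$ and $\lambda$. The case $n=2$ allows us to take $m'=m$. Let $V\in\mathcal V$, and define $k_V$ and $C_V$ on $\D^2$ as above, with $k=g_\lambda$. By \eqref{eq.series}, $C_V=C'_V$ a.e.

If $r_\lambda(V)<1$, then $C_V<\infty$ a.e. Suppose that $r_\lambda(V)\ge1$, and let $m(A)>0$. On the support of $V$, the function $G_\lambda\mathbf 1_A$ dominates a positive multiple of the Perron eigenfunction. Hence $\int_Ak_V(x,y)m(dy)=\infty$ for all $x$. As $A$ is arbitrary, $C_V=\infty$ a.e. Thus $r_\lambda(V)<1$ if and only if $r'_\lambda(V)<1$. By homogeneity $r_\lambda=r'_\lambda$, and Lemma \ref{lem.var} gives $\J=\J'$.
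\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec.p2}

\subsection{Loewy's theorem}
A \emph{cut} of a matrix indexed by $\Omega\times\Omega$ is a partition $\Omega=S\sqcup T$ with $|S|,|T|\ge2$, such that the blocks $S\times T$ and $T\times S$ have rank at most one. We use the following result \cite[Theorem 1]{Loe}.

\begin{thm}[Loewy]\label{thm.L}
Let $M$ and $M'$ be real $n\times n$ matrices, $n\ge4$, whose corresponding principal minors of all orders are equal. If $M$ is irreducible and has no cut, then $M'$ or its transpose equals $\Delta^{-1}M\Delta$ for an invertible diagonal matrix $\Delta$.
\end{thm}

We need a version that controls the position of the cut.

\begin{lem}\label{lem.cut}
Let $k$ and $k'$ be positive kernels on a finite or countable set $\Omega$, with equal cyclic sums on all tuples of distinct points. Let $F\subset\Omega$ be a finite set containing a triple with $H'\ne H$ and a triple with $H'\ne-H$. Then $k$ has a cut with at least two points of $F$ on each side.
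\end{lem}

\begin{proof}
By \eqref{eq.c3}, $|H'|=|H|$. So $H'=-H\ne0$ on the first triple, and $H'=H\ne0$ on the second. Hence $|F|\ge4$.

For finite $\Omega$ we argue by induction on $|\Omega|$. Replace the diagonal entries of $k$ and $k'$ by $0$. Decomposing permutations into cycles expresses each principal minor as a polynomial in the cyclic sums. So the two matrices have the same principal minors. Diagonal similarity preserves $H$, and transposition changes its sign. By Theorem \ref{thm.L}, $k$ therefore has a cut $(S,T)$.

If each side contains two points of $F$, we are done. Otherwise we may assume that $F\subset S\cup\{t\}$ for some $t\in T$. By induction, $S\cup\{t\}$ has a cut $(S_1,S_2\cup\{t\})$ of the required type. On the rows in $S$, every column in $T$ is proportional to the column $t$. The same holds with rows and columns exchanged. Hence $(S_1,S_2\cup T)$ is a cut of $\Omega$ of the required type.

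For infinite $\Omega$, take such cuts of finite sets increasing to $\Omega$. Extract a subsequence along which the side of each point is eventually constant. The limit is a cut, since the rank conditions involve only four points at a time. It has at least two points of $F$ on each side.
\end{proof}

\subsection{From cuts of a sample to bottlenecks}
In the rest of this section we write $g=g_1$, $g'=g'_1$ and $G=G_1$. The functions $a$ and $H$ are those of $g$.

\begin{prop}\label{pr.bot}
Suppose that $\cy_n[g]=\cy_n[g']$ a.e. for all $n\ge2$, and that $X$ has no bottleneck. Then $H'=H$ a.e. or $H'=-H$ a.e.
\end{prop}

\begin{proof}
Suppose that neither identity holds a.e. Lemma \ref{lem.cut} will give a cut of a random sample. This cut depends on the whole sample, and we must turn it into a Borel partition of $\D$. We do so with a measurable form of the closure procedure used in the split decomposition of graphs \cite{Cun}.

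\step{Step 1 (Borel closures).} Given $o,y,z\in\D$, write $w\to v$ if
$$g(v,w)g(o,y)\ne g(v,y)g(o,w)\quad\text{or}\quad g(w,v)g(y,o)\ne g(y,v)g(w,o).$$
Define $A_0=\{y,z\}\cup\{v;\ z\to v\}$ and
$$A_{n+1}=A_n\cup\big\{v;\ m\{w\in A_n;\ w\to v\}>0\big\}.$$
By Fubini's theorem, the condition $v\in A_n$ is jointly Borel in $(o,y,z,v)$.

We also need an exceptional set. By Lemma \ref{lem.res}(iv), for each atom $p$ of $m$ there is at most one finitely supported signed measure $\eta_p$ with $\eta_pG=\delta_p$. Let $N$ be the set of points which lie in the support of some $\eta_p$ and are not atoms of $m$. This set is countable, so $m(N)=0$.

\step{Step 2 (the sample).} Let $\Omega$ be the set of values of an i.i.d. sequence with law $m$. Almost surely, the following properties hold.
\begin{enumerate}
\item[(a)] $\Omega\cap N=\emptyset$, and the restrictions of $g,g'$ to $\Omega$ satisfy the assumptions of Lemma \ref{lem.cut}.
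\item[(b)] For all $o,y,z,v\in\Omega$ and all $n$, the set $\{w\in A_n;\ w\to v\}$ meets $\Omega$ whenever it has positive measure.
\end{enumerate}
For (b), condition on the terms of the sequence that give $o,y,z,v$. The remaining terms are still i.i.d., and there are only countably many choices. We fix a realization satisfying (a) and (b).

By Lemma \ref{lem.cut}, $\Omega$ has a cut $(S,T)$. Choose distinct points $o,x\in S$ and $y,z\in T$. Set $A=\bigcup_nA_n$ and $B=\D\setminus A$. By the definition of a cut, there is no arrow $w\to v$ with $w\in T$ and $v\in S$. Hence $A_0\cap\Omega\subset T$. By (b) and induction, $A_n\cap\Omega\subset T$ for all $n$. Consequently $o,x\in B$, while $y,z\in A$.

Let $v\in B$. By construction, there is no arrow $w\to v$ for $w=z$, nor for a.e. $w\in A$. For these $w$,
\begin{equation}\label{eq.rk}
g(v,w)=\frac{g(v,y)}{g(o,y)}\,g(o,w),\qquad g(w,v)=\frac{g(w,o)}{g(y,o)}\,g(y,v).
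\end{equation}
So $g$ is a.e. a product on $B\times A$ and on $A\times B$.

\step{Step 3 (both sides are nontrivial).} By \eqref{eq.rk} with $w=z$, the measure $(\delta_z-c\,\delta_y)G$ vanishes on $B$ for some $c>0$. It is nonzero and absolutely continuous with respect to $m$. Suppose that $m|_A$ is a multiple of some $\delta_p$. Then $(\delta_z-c\,\delta_y)G$ is a nonzero multiple of $\delta_p$. So $p$ is an atom, and $\eta_p$ has support $\{y,z\}$. Since $y,z\notin N$, these two distinct points of $A$ are both atoms, a contradiction.

By \eqref{eq.rk} with $v=x$, the same argument applies to $B$ and the pair $\{o,x\}$. Thus $(A,B)$ is a bottleneck, contrary to the assumption.
\end{proof}

\subsection{End of the proof}
The next lemma explains condition {\bf (T)}.

\begin{lem}\label{lem.top}
Let $(A,B)$ be a bottleneck, and let $F_A$ and $F_B$ be the supports of $m|_A$ and $m|_B$. Then $F_A\cap F_B$ has at most two points. Its complement is the disjoint union of the nonempty open sets $O_A=\D\setminus F_B$ and $O_B=\D\setminus F_A$. In particular, {\rm\bf (T)} fails.
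\end{lem}

\begin{proof}
There is a finite measure $m_B$ on $B$ such that $G(x,\cdot)|_B\in\R\,m_B$ for a.e. $x\in A$. By Lemma \ref{lem.res}(ii), the set of $x\in\D$ with this property is closed. So it contains $F_A$. Likewise, there is a finite measure $m_A$ on $A$ with $G(x,\cdot)|_A\in\R\,m_A$ for all $x\in F_B$.

For $x\in F_A\cap F_B$, the measure $G(x,\cdot)$ thus lies in the plane spanned by $m_A$ and $m_B$. By linear independence, there are at most two such points.

Suppose that $F_A=\D$. The space $L^\infty(B,m)$ has dimension at least two, so it contains some $f\ne0$ with $m_B(f)=0$. Then $Gf=0$ on $\D$, which contradicts Lemma \ref{lem.res}(iv). So $O_B$ is nonempty, and so is $O_A$. Finally $F_A\cup F_B=\D$, because $m$ has full support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lem.top}, it is enough to prove {\bf B}.

\step{Step 1 (sufficiency).} Under {\bf (h)}, or under {\bf (d)} with $\mathfrak m=hm$, we may take $m'=m$. We then have, respectively,
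\begin{equation}\label{eq.conj}
g'_\lambda(x,y)=\frac{h(y)}{h(x)}\,g_\lambda(x,y)\ \text{ a.e.}\qquad\text{or}\qquad g'_\lambda(x,y)=\frac{h(y)}{h(x)}\,g_\lambda(y,x)\ \text{ a.e.}
\end{equation}
Both operations preserve the cyclic sums. So $\J=\J'$ by Theorem \ref{thm1}.

\step{Step 2 (identification of the resolvent).} Assume that $\J=\J'$ and that $X$ has no bottleneck. By Theorem \ref{thm1} and Proposition \ref{pr.bot}, $\cy_2[g]=\cy_2[g']$ and $H'=\epsilon H$ a.e., for a fixed sign $\epsilon$. Choose a typical point $o$ and set $\log h=(a'-\epsilon a)(o,\cdot)$. Then $(a'-\epsilon a)(x,y)=\log h(y)-\log h(x)$ a.e.

Since $g=\sqrt{\cy_2[g]}\,e^a$, we obtain \eqref{eq.conj} for $\lambda=1$: the first identity if $\epsilon=1$, the second if $\epsilon=-1$. The expansion $G_\lambda=\sum_{n\ge0}(1-\lambda)^nG_1^{n+1}$ extends it to all $\lambda\in(0,1]$, with the same $h$.

\step{Step 3 (identification of the semigroup).} Let $f_1,f_2$ be bounded functions which vanish outside a set where $h$ and $1/h$ are bounded. By Step 2, the two sides of
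\begin{align*}
m(f_1P'_tf_2)&=m\big(h^{-1}f_1P_t(hf_2)\big)&&\text{if }\epsilon=1,\\
m(hf_1P'_tf_2)&=m(hf_2P_tf_1)&&\text{if }\epsilon=-1,
\end{align*}
have the same Laplace transform on $(0,1]$. They are bounded and right-continuous in $t$, by Lemma \ref{lem.res}(iii). So they agree for all $t$. If $\epsilon=-1$, this is {\bf (d)} with $\mathfrak m=hm$.

Let $\epsilon=1$. For one such $f_2\ge0$ with $m(f_2)>0$, we have $h=G_1(hf_2)/G'_1f_2$ a.e. So $h$ has a positive continuous version, which we now use. For $t>0$ and any $f_2$ as above, the functions $P'_tf_2$ and $h^{-1}P_t(hf_2)$ are continuous and agree a.e. They therefore agree everywhere. Monotone convergence gives {\bf (h)}.
\end{proof}

\section{Proof of Corollaries \ref{cor1} and \ref{cor2}}\label{sec.p3}

\begin{proof}[Proof of Corollary \ref{cor1}]
{\bf Step 1 (preparation).} Additional killing at a constant rate $c$ replaces $\Lambda$ by $\Lambda-c$ and $\J$ by $\J+c$. It does not change $I_\D$, $\varphi$, $\pi$ or $Q_t$. It does not create bottlenecks either, by the following observation:
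\begin{equation}\label{eq.all}
\text{if $\mathbf 1_AG_\lambda\mathbf 1_B$ has rank at most one for one $\lambda>0$, it does for all $\lambda>0$.}
\end{equation}
Here $B=\D\setminus A$, and the operators act on $L^\infty(m)=L^\infty(A)\oplus L^\infty(B)$. To see this, let $M=1+\varepsilon G_\lambda$, so that $M^{-1}=1-\varepsilon G_{\lambda+\varepsilon}$. For small $\varepsilon$, the block $M_{AA}$ is invertible and $(M^{-1})_{AB}=-M_{AA}^{-1}M_{AB}(M^{-1})_{BB}$. So the rank condition holds near $\lambda$. It is expressed by the vanishing of $2\times2$ determinants which are analytic in $\lambda$. This proves \eqref{eq.all}.

After killing one of the two processes at a constant rate, we may thus assume that $\Lambda(0)=\Lambda'(0)$. Then $I_\D=I'_\D$ if and only if $\J=\J'$.

Since $\mu G_1$ is proportional to $\mu$, the measure $\pi$ is equivalent to $m$. Moreover, a positive finite function $u$ with $Q_tu=u$ a.e. for all $t$ is a.e. constant. Indeed, $Q_t(u\wedge n)\le u\wedge n$, and letting $t\to\infty$ gives $\pi(u\wedge n)\le u\wedge n$ a.e. The same facts hold for $X'$.

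\step{Step 2.} Suppose that $\J=\J'$, and apply Theorem \ref{thm2}. In case {\bf (h)}, $Q'_tf=u^{-1}Q_t(uf)$, where $u=h\varphi'/\varphi$ is continuous. Taking $f=1$ shows that $u$ is constant. So $Q'_t=Q_t$, and $\pi'=\pi$.

In case {\bf (d)}, set $u=\varphi\varphi'\,d\mathfrak m/d\pi$. The duality reads
$$u(x)\,\pi(dx)\,Q'_t(x,dy)=u(y)\,\pi(dy)\,Q_t(y,dx).$$
Divide by $u(y)$ and integrate in $y$. Since $\pi Q_t=\pi$, we get $Q'_t(1/u)=1/u$ a.e. So $u$ is a.e. constant, and $Q'_t$ is the adjoint of $Q_t$ in $L^2(\pi)$. In particular $\pi Q'_t=\pi$, so $\pi'=\pi$.

Conversely, if $Q'_t=Q_t$, then {\bf (h)} holds with $h=\varphi/\varphi'$. If $\pi'=\pi$ and $Q'_t$ is the adjoint of $Q_t$, then {\bf (d)} holds with $\mathfrak m=\pi/(\varphi\varphi')$. In both cases $\J=\J'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Symmetry gives $H'=0$ a.e. If $\J=\J'$, Theorem \ref{thm1} and \eqref{eq.c3} give $H=0=H'$ a.e. Steps 2 and 3 in the proof of Theorem \ref{thm2} then apply with $\epsilon=1$, without Proposition \ref{pr.bot}. They yield {\bf (h)}. The converse is part of Theorem \ref{thm2}. The statement on $Q$-processes follows as in the previous proof.
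\end{proof}

\section{Examples}\label{sec.ex}

\subsection{Kinetic Langevin process}
Consider the equation
$$dx_t=v_t\,dt,\qquad dv_t=-\nabla U(x_t)\,dt-\gamma v_t\,dt+dB_t,$$
killed outside $\D=\mathscr O\times\R^d$, where $\mathscr O$ is a domain of $\R^d$. This process is of class (C) for the potentials discussed in \cite[Section 6.1]{GNW}, which include Coulomb and Lennard-Jones interactions. Condition {\bf (T)} holds for every $d\ge1$. So $I_\D$ determines the $Q$-process up to time reversal among all processes of class (C). Among Langevin processes, there is no ambiguity at all.

\begin{prop}
Two kinetic Langevin processes of class {\rm (C)} on $\D$ have the same rate function if and only if they have the same $Q$-process.
\end{prop}

\begin{proof}
We must exclude the adjoint case in Corollary \ref{cor1}. On $[0,1]$, the stationary $Q$-process has law $e^{-\Lambda(0)}\varphi(X_1)\mathbf 1_{1<\sigma}\,\mathbb P_\mu$. Its paths are continuous and satisfy $\dot x=v$. The reversed paths satisfy $\dot x=-v$. If the reversed process were also a Langevin $Q$-process, we would have $v\equiv0$ a.s. This is impossible, since $\pi$ has full support.
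\end{proof}

\subsection{SDE driven by a rotationally invariant stable process}
Let $0<\alpha<2$. Consider $dX_t=-\nabla U(X_t)dt+dL^\alpha_t$, with $U$ as in \cite[Section 6.2]{GNW}, killed outside a finite union $\D$ of domains of $\R^d$ with $\R^d\setminus\overline\D\neq\emptyset$. It is shown there that this process is of class (C). Condition {\bf (T)} fails if $d=1$ or if $\D$ is disconnected. The jumps compensate for this.

\begin{prop}
This process has no bottleneck. Hence its rate function determines its $Q$-process up to time reversal, for every $d\ge1$.
\end{prop}

\begin{proof}
Suppose that $(A,B)$ is a bottleneck, and let $O_A,O_B$ be as in Lemma \ref{lem.top}. Up to null sets, $O_A\subset A$ and $O_B\subset B$. By \eqref{eq.all} and continuity, the map $u\mapsto G_\lambda u|_{O_A}$ has rank at most one on $\mathcal C_c^\infty(O_B)$, for every $\lambda>0$.

Let $\mathscr L$ be the integro-differential generator of the equation. For $u\in\mathcal C^\infty_c(O_B)$, the function $\mathscr Lu$ is bounded and continuous, and It\^o's formula gives $u=G_\lambda(\lambda u-\mathscr Lu)$ on $\D$. So, for $x\in O_A$, as $\lambda\to\infty$,
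$$\lambda^2G_\lambda u(x)=\lambda G_\lambda\mathscr Lu(x)\longrightarrow\mathscr Lu(x)=C_\alpha\int\frac{u(y)}{|x-y|^{d+\alpha}}\,dy .$$
Hence $|x-y|^{-d-\alpha}$ is a product on $O_A\times O_B$. This is false, since $\nabla_x\nabla_y\log|x-y|\ne0$.
\end{proof}

\subsection{A counterexample on the figure eight}
Let $\D$ consist of two copies of $[0,1]$, with all four endpoints identified. Consider the diffusion with generator $\frac12\ddot u+b_i\dot u$ on the $i$-th loop, where dots denote space derivatives. At the vertex we impose continuity and the Kirchhoff condition $\sum_i(\dot u_i(0)-\dot u_i(1))=0$. This ergodic process satisfies {\bf (A1)} and {\bf (A2)}. The length measure is invariant, and the time reversal has drifts $(-b_1,-b_2)$. So the processes with drifts $(1,1)$ and $(1,-1)$ satisfy neither {\bf (h)} nor {\bf (d)}.

They nevertheless have the same functional. Let $V$ be bounded, and let $u>0$ be the principal eigenfunction for the drifts $(1,1)$ and the potential $V$. On the second loop, solve the adjoint equation $\frac12\ddot w-\dot w+(V-\Lambda(V))w=0$ with the same boundary values as $u$. The solution exists and is positive, because the direct equation has a positive solution on $[0,1]$. The quantity $\frac12(\dot uw-u\dot w)+uw$ is constant along the loop. Hence $\dot w(0)-\dot w(1)=\dot u(0)-\dot u(1)$.

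Replacing $u$ by $w$ on this loop gives a positive eigenfunction for the drifts $(1,-1)$, with the same eigenvalue. Thus $\Lambda=\Lambda'$, and $\J=\J'$ by \eqref{eq.dual}. So connectedness cannot replace {\bf (T)} in Theorem \ref{thm2}.

\subsection{Recovering a domain from a small ball}
Proposition \ref{pr.ker} is local, so it also applies when only part of the state space is observed. Here is an illustration. For Brownian motion killed outside a bounded domain $\D$, write $\Lambda_\D$ and $\sigma_\D$ for $\Lambda$ and $\sigma$.

\begin{prop}
Let $\D$ and $\D'$ be bounded domains of $\R^d$, $d\ge2$, which contain a closed ball $E$ of positive radius. Suppose that
$$\Lambda_\D(V)-\Lambda_\D(0)=\Lambda_{\D'}(V)-\Lambda_{\D'}(0)$$
for every bounded $V\ge0$ supported in $E$. Then $\sigma_\D=\sigma_{\D'}$ a.s. for Brownian motion started in $E$.
\end{prop}

\begin{proof}
We may assume that $c=\Lambda_{\D'}(0)-\Lambda_\D(0)\ge0$. By \eqref{eq.equiv}, the Green functions $g^\D_1$ and $g^{\D'}_{1+c}$, taken with respect to Lebesgue measure on $E$, have the same Perron roots. They are symmetric, hence regular by Lemma \ref{lem.res}(ii). They are continuous off the diagonal and blow up at the diagonal, so they are not circular. By Proposition \ref{pr.ker} with $n=2$, they agree on $E^2$ off the diagonal. Applying $\frac12\Delta_x$ gives $c=0$.

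Let $u=G_1^\D\mathbf 1_E$ and $u'=G_1^{\D'}\mathbf 1_E$. Let $O$ be the component of $\D\cap\D'$ containing $E$. The difference $w=u-u'$ solves $\frac12\Delta w=w$ in $O$ and vanishes on $E$. By analyticity it vanishes on $O$.

The martingale $e^{-t}u(B_t)\mathbf 1_{t<\sigma_\D}+\int_0^{t\wedge\sigma_\D}e^{-s}\mathbf 1_E(B_s)ds$ is continuous, like every right-continuous martingale of the Brownian filtration. Hence $u(B_t)\to0$ as $t\uparrow\sigma_\D$. On the event $\{\sigma_\D<\sigma_{\D'}\}$, this gives $u'(B_{\sigma_\D})=0$. But $u'>0$ on $\D'$, so this event has probability zero. Exchanging $\D$ and $\D'$ completes the proof.
\end{proof}

\end{document}
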